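\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{jheppub}
\allowdisplaybreaks

\newcommand{\rd}{\mathrm{d}}
\newcommand{\as}{\alpha_S}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\qc}{\mathfrak{q}_{\mathrm{cut}}}
\newcommand{\ktness}{k_t^{\mathrm{ness}}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\BD}{\mathbf{\Delta}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sk}{\mathsf{k}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator*{\Res}{Res}

\title{Exponentiating Exclusive Multijet Cross Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
This paper treats $n$-jet cross sections with a small cut on a transverse-momentum-like resolution variable that need not factorize. We start from the soft-collinear factorization of squared amplitudes, whose remainders we assume to be uniformly power suppressed, and show that the rapidity logarithms exponentiate to all orders. The exponent of each jet does not depend on the resolution variable and acts on rapidity-ordered lists of emissions. The result covers the Durham algorithm with $E$-scheme recombination for any number of jets. We then define the $z_N$-prescription for all multiplicities, loop orders and flavors, give the soft subtracted function to all orders, and show that its rapidity divergences cancel in the integrand. The prescription preserves cumulant factorization and non-Abelian exponentiation, which answers two questions raised by Haag. As an application, we obtain an explicit NNLL formula at full color for winner-take-all $\ktness$ in $e^+e^-\to n$ jets. The all-order statements concern processes whose colored legs are outgoing.
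}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Jet rates are among the basic observables of Quantum Chromodynamics (QCD). They are defined through an $n$-jet resolution variable $\qf$, such as the Durham resolution~\cite{Durham} or its generalization $\ktness$~\cite{ktness}, which measures the distance of an event from an $n$-parton configuration. A cut $\qf<\qc$ far below the hard scale $Q$ produces logarithms of $\lambda=\qc/Q$. They have to be resummed for phenomenology, and their fixed-order expansion is the input of slicing methods.

When $\qf$ scales like a transverse momentum, some of these logarithms come from integrals over rapidity. If the measurement splits into a product of soft and collinear factors, possibly after an integral transform, they are resummed with the Collins--Soper equation~\cite{CSS}, the collinear anomaly~\cite{BN} or the rapidity renormalization group~\cite{RRG}. For jet vetoes, the corresponding anomalous dimension has recently been computed at three loops~\cite{veto}.

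The Durham resolution is not of this type, because a soft parton deflects the collinear pseudojet that absorbs it. Such variables have been resummed numerically, one logarithmic order at a time. The two-jet rate is known at next-to-leading-logarithmic (NLL) accuracy~\cite{BSZ,CAESAR} and at NNLL~\cite{ARES}, and the multijet resolutions at NLL~\cite{multijet}. The same approach has given NNLL results for three-jet event shapes~\cite{Arpino} and for Lund-tree shapes with two hard legs~\cite{LTS}, and it has been formulated in effective field theory~\cite{BauerMonni}. To our knowledge, there is no formula for the Durham rates that holds at every logarithmic order.

Haag~\cite{Haag} has written the leading-power cross section for a generic resolution variable in terms of fully differential beam, jet and soft functions. For transverse-momentum-like variables, this formula has rapidity divergences. They are removed by the $z_N$-prescription, which builds on the time-like reference vector of Catani and Dhani~\cite{CD}. The prescription was constructed kernel by kernel up to next-to-next-to-leading order (NNLO) for quark jets, and it has been applied to dijet production~\cite{jetfn,dijet}. Ref.~\cite{Haag} leaves open its extension to gluon jets and beams at NNLO, its all-order definition, and the resummation of the rapidity logarithms. It also asks whether the prescription can spoil cumulant factorization or non-Abelian exponentiation.

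This paper addresses these problems together. Under the assumptions stated in Section~\ref{sec_assumptions}, we derive the all-order formula
\begin{equation}
\label{eq_main}
\sigma(\qc)\simeq\int\rd\Pi_B\,\mathcal F\,\Tr\left[\bH\,\BD\right],\qquad
\BD=\Big\langle\prod_{i=1}^n\big(\sC_i\,e^{L_i\sG_i}\big)\,\sS\Big\rangle_{\qf},\qquad L_i=\log\frac{2E_i}{\qc}\,.
\end{equation}
Here $\rd\Pi_B$ is the Born phase space with its flux factor and flavor sum, $\mathcal F$ selects $n$ well-separated jets with energies $E_i\sim Q$, and $\bH$ is the bare hard function. The sign $\simeq$ means equality up to a positive power of $\lambda$ at each order in $\as$. The objects $\sC_i$, $\sG_i$ and $\sS$ are built from splitting kernels and soft currents. They need no rapidity regulator, contain no large logarithm, and are the same for all resolution variables. The variable enters only through the final evaluation $\langle\cdots\rangle_\qf$.

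We use several known ideas. The decomposition of soft radiation into correlated clusters goes back to refs.~\cite{Gatheral,FT}, and refs.~\cite{BEM,veto} use the total momentum of each cluster to define reference observables. Zero bins were introduced in ref.~\cite{MS}, and their removal by division is standard for factorizing observables~\cite{LS}. Our expansion in rapidity gaps is a nested subtraction in the spirit of ref.~\cite{Collins}, and its summation is a non-commutative version of the renewal equation~\cite{Feller}.

The paper is organized as follows. Section~\ref{sec_limits} sets up the notation and the assumptions. Section~\ref{sec_exp} derives \eqref{eq_main}. Section~\ref{sec_zN} constructs the $z_N$-prescription to all orders. Section~\ref{sec_ktness} shows that the lepton-collider versions of $\ktness$, including the Durham resolution, have the limits we need. It also gives the NNLL result and compares with published two-loop calculations.

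\section{Rapidity Gaps and Singular Limits}
\label{sec_limits}

\subsection{Kernels and Gaps}

We work in $d=4-2\epsilon$ dimensions, in the rest frame of a colorless initial state. The most energetic parton of jet $i$ is called its \emph{axis parton}. It defines the light-like vectors $n_i=(1,\vec n_i)$ and $\bar n_i=(1,-\vec n_i)$. This is only a choice of coordinates in dimensionally regularized integrals, so it need not be infrared safe. For any other parton we define, with respect to leg $i$,
\begin{equation}
k^+=\bar n_i\cdot k,\qquad k^-=n_i\cdot k,\qquad y=\frac12\log\frac{k^+}{k^-},\qquad z=\frac{k^+}{2E_i}=\frac{|k_\perp|}{\qc}\,e^{y-L_i}\,.
\end{equation}
The letters $A$, $B$, $S$ denote sets of such partons, and
\begin{equation}
\int_B=\sum_{m\geq0}\frac1{m!}\sum_{\text{flavors}}\int\prod_{j=1}^m[\rd k_j]\,,\qquad [\rd k]=\frac{\rd y\,\rd^{d-2}k_\perp}{2(2\pi)^{d-1}}\,.
\end{equation}

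We need three kernels. Each includes couplings and all loop corrections, equals one on the empty set, and is $\mathcal O(\as^m)$ on a set of $m$ partons.
\begin{itemize}
\item $\bW(S)$ is the squared soft current of the Born process, a color operator.
\item $W_i(B)$ is the squared soft current of a color-singlet pair of Wilson lines along $n_i$ and $\bar n_i$, in the representation of leg $i$. It is a number, invariant under common shifts of the rapidities.
\item $P_i(A)=\chi(A)\,z_0^{1-2\epsilon}\,\hat{\mathcal P}_i$, where $\hat{\mathcal P}_i$ is the kernel for the splitting of leg $i$ into $A$ and an axis parton of any flavor, normalized as in ref.~\cite{Haag}. It is an operator in the spin space of the leg.
\end{itemize}
In the last item, $z_0=1-\sum_{A}z$, and $\chi(A)$ is one if $z_0$ exceeds every $z$ in $A$ and zero otherwise. The power of $z_0$ comes from the collinear phase space of ref.~\cite{Haag}. Its $\delta$-functions give $1/z_0$, and measuring transverse momenta from the axis parton gives $z_0^{d-2}$.

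Fix a rapidity $y_0$ such that the cones $y>y_0$ around the jets are disjoint. On leg $i$, the rapidities of the partons divide the interval $[y_0,L_i]$ into subintervals, which we call \emph{gaps}. To \emph{open} a gap means to take the limit in which its width tends to infinity. The transverse momenta and the other gaps are held fixed, and everything above the gap moves together with $L_i$. The same operation makes sense for the kernels $W_i$ and $P_i$ at rapidities below $y_0$.

\subsection{Working Assumptions}
\label{sec_assumptions}

\paragraph{(A1) Matrix elements}
Open one gap on every leg. Let $A_i$ be the partons above the gap on leg $i$, and let $S$ be all others. Then the differential cross section tends to
\begin{equation}
\label{eq_ansatz}
\rd\Pi_B\,\mathcal F\,\Tr\Big[\bH\prod_iP_i(A_i)\,\bW(S)\Big]\prod_k[\rd k]\,.
\end{equation}
If a further gap on leg $i$ is opened, with the first set above it and the second below, then
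\begin{equation}
\label{eq_cluster}
\begin{gathered}
P_i(A\cup B)\to P_i(A)\,W_i(B)\,,\qquad \bW(B\cup S)\to W_i(B)\,\bW(S)\,,\\
W_i(B\cup B')\to W_i(B)\,W_i(B')\,.
\end{gathered}
\end{equation}

Equation \eqref{eq_ansatz} combines the leading-power phase space of ref.~\cite{Haag} with the factorization ansatz made there for arbitrary relative scalings. For outgoing legs this is the standard soft-collinear factorization~\cite{CG,FS}. The relations \eqref{eq_cluster} are its consistency conditions. A set $B$ between two wide gaps may be counted as collinear or as soft, so $P_i(A\cup B)\bW(S)$ and $P_i(A)\bW(B\cup S)$ have the same limit. Taking $A$ or $S$ empty gives the first two relations, and a process with two back-to-back legs identifies $W_i$ and gives the third.

\paragraph{(A2) Resolution variable}
Open any collection of gaps, at least one on each leg. The partons on leg $i$ then form an ordered list $(A_i|B_{i1}|\cdots|B_{ir_i})$, and a set $S$ is left over. We require that $\qf$ has, almost everywhere, a limit that does not depend on the relative rates at which the gaps grow. We write
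\begin{equation}
\label{eq_Theta}
\Theta\big(\{A_i|B_{i1}|\cdots|B_{ir_i}\};S\big)=\lim\theta(\qc-\qf)\,.
\end{equation}
It follows that successive limits commute, and that $\Theta$ is invariant under a shift of all rapidities within one set $B_{ij}$.

This is our definition of a transverse-momentum-like variable. It does \emph{not} require $\Theta$ to be a product. It excludes variables such as $|k_\perp|\,h(z^2Q/|k_\perp|)$ with $h(0)\neq h(\infty)$, which have an additional region at $z\sim\sqrt\lambda$.

\paragraph{(A3) Remainders}
Opening gaps of width at least $g$ changes an integrand by $\mathcal O(e^{-\kappa g})$, where $\kappa>0$ does not depend on $\epsilon$. This applies to the exact integrand and to products of kernels with a measurement function. The bound is meant for the absolute value at small negative $\epsilon$, integrated over unit intervals in the gaps and over all other variables. These integrals are assumed to converge, and the bound to be uniform in the position of the intervals. As usual, we take the expansions in $\lambda$ and $\epsilon$ to commute.

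Assumption (A3) is a quantitative form of the premise of the method of regions, namely that no further region contributes. We take (A1) and (A3) as input. Property (A2) is proved for $\ktness$ in Section~\ref{sec_clustering}.

\subsection{Products of Ordered Lists}

We treat a list $(B_1|\cdots|B_r)$ on a given leg as a formal symbol. Symbols on the same leg are multiplied by concatenation, $(B)(B')=(B|B')$, and symbols on different legs commute. A complete product begins on each leg with the set $A_i$ that accompanies the axis parton, and it ends with the set $S$. These sets keep their place when they are empty, while empty sets in between are dropped.

Sans-serif letters denote integrals of such symbols against kernels. The simplest example is
\begin{equation}
[X]=\int_BX(B)\,(B)\,.
\end{equation}
To evaluate $\langle\cdots\rangle_\qf$ on a complete product, we bring all terms under a common integral sign and replace the symbols by \eqref{eq_Theta}. Exponentials and inverses are formal series in $\as$, so that finitely many terms contribute at each order.

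\section{Exponentiation for Generic Resolution Variables}
\label{sec_exp}

\subsection{Expansion in Gaps}
\label{sec_gaps}

Consider the relative order $\as^m$, at which there are at most $m$ partons besides the axis partons. Let $F$ be the exact integrand, including the cut, and let $T_g$ be the operation that opens the gap $g$. The result of $T_g$ does not depend on the width of $g$, but we still integrate over that width. By (A1) and (A2), the $T_g$ commute and $T_g^2=T_g$. For each leg we define
\begin{equation}
\label{eq_T}
\mathcal T_i=1-\prod_{g}(1-T_g)=\sum_{U\neq\emptyset}\ \prod_{g\in U}T_g\prod_{g\notin U}(1-T_g)\,,
\end{equation}
where $g$ runs over the gaps of the leg and $U$ over sets of these gaps. Every term of $\prod_i\mathcal T_i\,F$ has an open gap on each leg, and is therefore a product of kernels times $\Theta$.

The widths on leg $i$ add up to $\Lambda_i=L_i-y_0$, so the widest gap $g_i$ has width at least $\Lambda_i/(m+1)$. By (A3), applying $\prod_iT_{g_i}$ changes $F$, and each term of $\prod_i\mathcal T_i\,F$, by $\mathcal O(\lambda^{\kappa/(m+1)})$. Since $T_{g_i}\mathcal T_i=T_{g_i}$, the two results coincide. The integration volume of the gaps is polynomial in $\log\lambda$, and thus
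\begin{equation}
\int F\simeq\int\prod_i\mathcal T_i\,F\,.
\end{equation}

Now take a term in \eqref{eq_T} with $|U|=r+1$. The gaps in $U$ divide the leg into a top block, $r$ non-empty inner blocks and a bottom block. The bottom blocks of all legs are joined by the wide-angle partons. Multiplying out the factors $1-T_g$ cuts each block at its internal gaps in all possible ways, with a minus sign for each cut. We define the length $\ell$ of a block as the sum of its internal gaps, and collect the blocks in
\begin{align}
\mathsf c_i(\omega)&=\int_Ae^{-\omega\ell}\sum_{\text{cuts}}(-1)^{t}\,P_i(A_0)\prod_{j=1}^tW_i(B_j)\;(A_0|B_1|\cdots|B_t)\,,\notag\\
\sk_i(\omega)&=\int_{B\neq\emptyset}\delta(y_{\max})\,e^{-\omega\ell}\sum_{\text{cuts}}(-1)^{t}\prod_{j=0}^tW_i(B_j)\;(B_0|B_1|\cdots|B_t)\,,\label{eq_blocks}\\
\mathsf s(\{\omega_i\})&=\int_Se^{-\sum_i\omega_i\ell_i}\sum_{\text{cuts}}\prod_i\Big[(-1)^{t_i}\prod_{j=1}^{t_i}W_i(B_{ij})\;(B_{i1}|\cdots|B_{it_i})\Big]\,\bW(S_0)\,(S_0)\,.\notag
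\end{align}
The lengths in the three lines are $\max(0,L_i-y_{\min})$, $y_{\max}-y_{\min}$ and $\max(0,y_{i,\max}-y_0)$. The top block depends on rapidities only through $y-L_i$, so its integral does not depend on $L_i$.

A product of blocks has at most $m$ internal gaps, and each comes with a factor $1-T_g$. Applying (A3) to the widest one shows that the integrand is $\mathcal O(e^{-\kappa\ell_{\rm tot}/m})$, where $\ell_{\rm tot}$ is the total length. Hence all products of Taylor coefficients of \eqref{eq_blocks} at $\omega=0$ evaluate to convergent integrals.

It remains to integrate over the $r+1$ gaps in $U$. If the blocks on the leg have total length $\ell$, this gives $\theta(\Lambda_i-\ell)(\Lambda_i-\ell)^r/r!$. By the bound just found, dropping the step function is a power correction. We use
\begin{equation}
\frac{(\Lambda-\ell)^r}{r!}=\Res_{\omega=0}\frac{e^{\omega(\Lambda-\ell)}}{\omega^{r+1}}
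\end{equation}
and sum over $r$ on each leg. The cross section takes the form of the first equation in \eqref{eq_main}, with
\begin{equation}
\label{eq_resolvent}
\BD=\Res_{\omega_1=0}\cdots\Res_{\omega_n=0}\Big\langle\prod_i\Big[e^{\omega_i\Lambda_i}\,\mathsf c_i(\omega_i)\,\frac1{\omega_i-\sk_i(\omega_i)}\Big]\,\mathsf s(\{\omega_i\})\Big\rangle_\qf\,.
\end{equation}
The denominators are expanded in $\as$ before the residues are taken.

\subsection{The Rapidity Kernel}
\label{sec_kernel}

We suppress the leg index and write $\sk(\omega)=\sum_p\sk_p\,\omega^p$. Since every $\sk_p$ is $\mathcal O(\as)$, the equation
\begin{equation}
\label{eq_G}
\sG=\sum_{p\geq0}\sk_p\,\sG^p
\end{equation}
has a unique solution with $\sG=\mathcal O(\as)$, which is found by iteration. We call it the \emph{rapidity kernel}. It allows us to factor the denominator,
\begin{equation}
\omega-\sk(\omega)=\omega-\sG-\sum_{p\geq1}\sk_p(\omega^p-\sG^p)=\mathsf r(\omega)\,(\omega-\sG)\,,
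\end{equation}
where
\begin{equation}
\mathsf r(\omega)=1-\sum_{p\geq1}\sk_p\sum_{j=0}^{p-1}\omega^j\,\sG^{p-1-j}\,.
\end{equation}
We have not commuted any two blocks. Because $\mathsf r=1+\mathcal O(\as)$, its inverse is a power series in $\omega$, and $(\omega-\sk)^{-1}=(\omega-\sG)^{-1}\mathsf r^{-1}$. The residues in \eqref{eq_resolvent} now follow from
\begin{equation}
\Res_{\omega=0}\frac{e^{\omega\Lambda}\,\omega^{p+p'}}{\omega-\sG}=\sG^p\,e^{\Lambda\sG}\,\sG^{p'}\,.
\end{equation}
Let $\mathsf c_{i,p}$ be the Taylor coefficients of $\mathsf c_i(\omega)$, and $\mathsf s'_{p_1\dots p_n}$ those of $\prod_i\mathsf r_i(\omega_i)^{-1}\,\mathsf s(\{\omega_i\})$. With
\begin{equation}
\sC_i=\sum_p\mathsf c_{i,p}\,\sG_i^p\,,\qquad
\sS=\sum_{p_1,\dots,p_n}\prod_i\big(e^{-y_0\sG_i}\,\sG_i^{p_i}\big)\,\mathsf s'_{p_1\dots p_n}\,,
\end{equation}
equation \eqref{eq_resolvent} becomes \eqref{eq_main}. This completes its derivation.

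\paragraph{Other end points}
The argument did not use the explicit form of the two end blocks. Suppose that a kernel $X$ on leg $i$ depends on two rapidities $y_+>y_-$ and has the following properties:
\begin{enumerate}
\item When a gap in $[y_-,y_+]$ is opened, $X(B\cup B')\to X_+(B)X_-(B')$, where $X_\pm$ depends on rapidities only through $y-y_\pm$.
\item Further gaps in the interval split off factors $W_i$ from $X_\pm$, as in \eqref{eq_cluster}.
\item The integrals over partons outside the interval converge.
\end{enumerate}
The same steps then give, inside any product,
\begin{equation}
\label{eq_gluing}
[X]\simeq\mathsf X_+\,e^{(y_+-y_-)\sG_i}\,\mathsf X_-\,,
\end{equation}
with an error that is exponentially small in $y_+-y_-$. The factor $\mathsf X_+$ is determined by $X_+$ and $W_i$, and $\mathsf X_-$ by $X_-$ and $W_i$.

\paragraph{Low orders}
A block with one parton has length zero, so $\sk_p=\mathcal O(\as^2)$ for $p\geq1$ and
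\begin{equation}
\label{eq_G3}
\sG=\sk_0+\sk_1\sk_0+\mathcal O(\as^4)\,.
\end{equation}
Through two loops in $\sG$ and one loop in $\sC$ and $\sS$, we have
\begin{align}
\sG={}&\int[\rd k]\,\delta(y)\,W(k)\,(k)\notag\\
&+\int[\rd k_1][\rd k_2]\,\delta(y_1)\theta(-y_2)\Big[W(k_1,k_2)\,(k_1k_2)-W(k_1)W(k_2)\,(k_1|k_2)\Big],\label{eq_G2}\\
\sC_i={}&(\emptyset)+\int[\rd k]\Big[P_i(k)\,(k)-\theta(L_i-y)\,W_i(k)\,(\emptyset|k)\Big],\\
\sS={}&(\emptyset)+\int[\rd k]\Big[\bW(k)\,(k)-\sum_i\theta(y_i)\,W_i(k)\,(k|\emptyset)_i\Big],\label{eq_S1}
\end{align}
where flavors are summed and the index $i$ in the last line indicates the leg.

\subsection{Resummation}

The poles of the hard function are removed by $\bH(\mu)=\bZ^{-1}\bH(\bZ^{-1})^\dagger$, where $\bZ$ is the ordered exponential of the hard anomalous dimension. The latter depends on the energies only through the color-diagonal term $\sum_i\Gamma^i_{\rm cusp}\log(2E_i/\mu)$~\cite{BN2,GM}. At $\mu=\qc$ we can therefore write $\bZ=\bZ_0\prod_ie^{L_i\Pi_i/2}$, where $\bZ_0$ is free of $L_i$ and
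\begin{equation}
\label{eq_poles}
\Pi_i=2\int_{\qc}^\infty\frac{\rd\mu}{\mu}\,\Gamma^i_{\rm cusp}=\frac{aC_i}{\epsilon}+a^2C_i\Big(\frac{K}{4\epsilon}-\frac{\beta_0}{2\epsilon^2}\Big)+\mathcal O(a^3)\,.
\end{equation}
Here $a=\as(\qc)/\pi$, $C_i$ is the Casimir of the leg, $\beta_0=(11C_A-4n_fT_R)/12$ and $K=(\frac{67}{18}-\frac{\pi^2}6)C_A-\frac{10}9n_fT_R$. Equation \eqref{eq_main} becomes
\begin{equation}
\label{eq_resummed}
\sigma(\qc)\simeq\int\rd\Pi_B\,\mathcal F\,\Tr\Big[\bH(\qc)\,\Big\langle\prod_i\big(\sC_i\,e^{L_i(\sG_i+\Pi_i)}\big)\,\bZ_0^\dagger\,\sS\,\bZ_0\Big\rangle_\qf\Big]\,.
\end{equation}
The logarithms in $\bH(\qc)$ are resummed by its usual evolution from $\mu\sim Q$. All other logarithms are explicit.

The bracket is finite for $\epsilon\to0$ by the cancellation of real and virtual poles. At each order it is a polynomial in $L=\log(1/\lambda)$, so each power of $L$ is finite separately. Since $\sG_i+\Pi_i=\mathcal O(a)$, the N$^p$LL terms $a^{k+p-1}L^k$ are fixed, for all $k$, by $\sG_i$ through order $a^p$ and by $\sC_i$ and $\sS$ through order $a^{p-1}$. Equations \eqref{eq_G2}--\eqref{eq_S1} thus determine the bracket at NNLL for any variable and any $n$. At N$^3$LL one needs \eqref{eq_G3}, which involves only soft currents of two Wilson lines, and the NNLO kernels.

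At lowest order,
\begin{equation}
\label{eq_NLL}
\sG_i+\Pi_i=2C_i\,a\int_0^\infty\frac{\rd|k_\perp|}{|k_\perp|}\int_0^{2\pi}\frac{\rd\phi}{2\pi}\Big[(k)-\theta(\qc-|k_\perp|)\Big]\,.
\end{equation}
Its exponential generates independent emissions that are widely separated in rapidity. This is the ensemble on which the NLL resummation of refs.~\cite{BSZ,CAESAR} is based.

\section{\texorpdfstring{\boldmath The $z_N$-Prescription to All Orders\unboldmath}{The zN-Prescription to All Orders}}
\label{sec_zN}

\subsection{Modified Splitting Kernels}

For functions of sets of partons, we use the product
\begin{equation}
(X*X')(B)=\sum_{B'\subseteq B}X(B\setminus B')\,X'(B')\,.
\end{equation}
The correlated parts $w_i$ of the soft current are defined by $W_i=\exp_*w_i$. In other words, $W_i(B)$ is the sum, over the partitions of $B$ into clusters, of products of $w_i$. Across an open gap, \eqref{eq_cluster} makes $W_i$ the $*$-product of its restrictions to the two sides. Its logarithm is then a sum, so $w_i$ vanishes on any cluster with partons on both sides.

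We choose a time-like vector $N_i\propto e^{\eta_i}n_i+e^{-\eta_i}\bar n_i$ with fixed $\eta_i$, and take $y_0\geq\eta_i$. The energy fractions of refs.~\cite{CD,Haag} are $z_N=(k^++e^{2\eta_i}k^-)/(2E_i)$. To a cluster $B$ with total momentum $k_B$ we assign the weight
\begin{equation}
f_i(B)=\frac{\sum_Bz}{\sum_Bz_N}=\frac1{1+e^{2\eta_i}\,k_B^-/k_B^+}\,,\qquad \bar f_i=1-f_i\,.
\end{equation}
Our all-order definition of the prescription is
\begin{equation}
\label{eq_PN}
P_{N,i}=\chi\cdot\big(P_i*\exp_*(-\bar f_iw_i)\big)\,,\qquad
W_{N,i}=W_i*\exp_*(-\bar f_iw_i)=\exp_*(f_iw_i)\,.
\end{equation}
It does not modify any loop integral.

The ratio $k_B^-/k_B^+$ lies between the smallest and the largest value of $e^{-2y}$ in $B$. Hence $\bar f_i\leq e^{-2g}$ for a cluster that lies above $\eta_i+g$, and $f_i\leq e^{-2g}$ for one that lies below $\eta_i-g$. Together with \eqref{eq_cluster} and the vanishing of clusters across a gap, this fixes all limits. For a gap above $\eta_i$, the clusters above the gap are unmodified, so
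\begin{equation}
\label{eq_above}
P_{N,i}(A\cup B)\to P_i(A)\,W_{N,i}(B)\,,\qquad W_{N,i}(B'\cup B)\to W_i(B')\,W_{N,i}(B)\,.
\end{equation}
For a gap below $\eta_i$, the partons below the gap come with the factor $W_i*\exp_*(-w_i)$, which vanishes on non-empty sets. Thus
\begin{equation}
\label{eq_below}
P_{N,i}(A\cup B)\to0\,,\qquad W_{N,i}(B'\cup B)\to0\qquad\text{for }B\neq\emptyset\,.
\end{equation}

Equation \eqref{eq_above} with $B=\emptyset$ shows that the collinear limit is unchanged. If one of $m$ partons lies at a distance $D$ below $\eta_i$, then \eqref{eq_below} applies to a gap of width at least $D/m$. By (A3), the jet function $\sJ_{N,i}=[P_{N,i}]$ therefore has no rapidity divergence. We can apply \eqref{eq_gluing} to the interval $[\eta_i,L_i]$ and find
\begin{equation}
\label{eq_JN}
\sJ_{N,i}\simeq\sC_i\,e^{(L_i-\eta_i)\sG_i}\,\sN_i\,,
\end{equation}
where $\sN_i=1+\mathcal O(\as)$ is the end factor of $W_{N,i}$. It does not depend on $\eta_i$.

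\paragraph{NLO and NNLO}
For one and two partons, and where $\chi=1$, the definition \eqref{eq_PN} reads
\begin{equation}
\label{eq_PNNLO}
\begin{aligned}
P_N(1)&=P(1)-\bar f_1w_1\,P(\emptyset)\,,\\
P_N(1,2)&=P(1,2)-\bar f_1w_1P(2)-\bar f_2w_2P(1)+\big(\bar f_1\bar f_2\,w_1w_2-\bar f_{12}w_{12}\big)P(\emptyset)\,,
\end{aligned}
\end{equation}
where subscripts now label partons. The first line includes the real-virtual terms. At tree level, $w_j=4g_S^2C_i/|k_{j\perp}|^2$ for a gluon and $w_j=0$ for a quark. The function $w_{12}$ is $4g_S^4C_i/(k_{12}^+k_{12}^-)$ times $C_A\mathcal S_{gg}$ or $T_R\mathcal S_{q\bar q}$, with the double-soft functions of ref.~\cite{Haag} evaluated on $n_i$ and $\bar n_i$. Equation \eqref{eq_PNNLO} covers the splittings $g\to ggg$ and $g\to gq\bar q$, including spin correlations.

The soft limits of the kernels constructed in ref.~\cite{Haag} are $f_1w_1$ for one parton, at tree level and at one loop, and $f_1f_2w_1w_2+f_{12}w_{12}$ for two. Their collinear-soft limit is $P(1)f_2w_2$. These are the limits \eqref{eq_above}. By \eqref{eq_gluing}, the jet functions of refs.~\cite{Haag,jetfn} agree with ours at leading power.

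\paragraph{Incoming legs}
For an incoming leg, the axis is the beam and $P_i$ is the space-like kernel folded with the parton distribution, with $\chi$ restricting to its physical region. Equation \eqref{eq_PNNLO} then defines the modified kernels for beam functions. Our derivations carry over at those orders at which (A1)--(A3) hold. For hadron collisions, (A1) holds through NNLO, but it is violated by Glauber exchange at higher orders~\cite{CFR,BHNS}. We make no all-order claim in that case.

\subsection{The Soft Subtracted Function}

We define
\begin{equation}
\label{eq_Ssub}
\begin{aligned}
\sS_{\rm sub}&=\prod_i[W_{N,i}]^{-1}\,[\bW]\\
&=\int_S\ \sum\ \prod_i\Big[(-1)^{r_i}\prod_{j=1}^{r_i}W_{N,i}(B_{ij})\;(B_{i1}|\cdots|B_{ir_i})\Big]\,\bW(S_0)\,(S_0)\,.
\end{aligned}
\end{equation}
The sum runs over all ways of distributing the partons of $S$ among a set $S_0$ and ordered lists of non-empty sets $B_{ij}$, regardless of their rapidities. It is performed before the integration. For one and two partons, \eqref{eq_Ssub} reproduces the zero bins and double-zero bins of ref.~\cite{Haag}. For example, the lists $(k_1k_2)$, $(k_2|k_1)$ and $(k_1|k_2)$ give the combination $\Theta_{C_\alpha,S}-\Theta_{C_\alpha,SC_\alpha,S}-\Theta_{C_\alpha,C_\alpha S,S}$ found there.

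\paragraph{Cancellation of rapidity divergences}
Fix a set $S$ and open a gap above $y_0$ on leg $i$. Let $u\neq\emptyset$ be the partons above the gap and $v=S\setminus u$. Terms that assign a parton of $u$ to a list on another leg $j$ are exponentially small. If $n_i\neq\bar n_j$, the kernel $W_{N,j}$ has no singularity along $n_i$, and these terms are suppressed by the solid angle. If $n_i=\bar n_j$, they are suppressed by \eqref{eq_below}.

For the other terms, write $[X]_u=\sum_{B\subseteq u}X(B)\,(B)$, with the rule that a product containing a parton twice is zero. The integrand of \eqref{eq_Ssub} is the part of $\prod_j[W_{N,j}]_S^{-1}[\bW]_S$ that contains every parton of $S$. By (A2), opening the gap replaces each symbol $(B)$ by $(B\cap u\,|\,B\cap v)$. With \eqref{eq_cluster} and \eqref{eq_above}, we find
\begin{equation}
[W_{N,i}]_S^{-1}\,[\bW]_S\to\big([W_i]_u\,[W_{N,i}]_v\big)^{-1}\,[W_i]_u\,[\bW]_v=[W_{N,i}]_v^{-1}\,[\bW]_v\,.
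\end{equation}
No parton of $u$ appears on the right-hand side, so the integrand vanishes in the limit. Applying (A3) to the widest gap shows that it decays exponentially with the largest rapidity. The integral \eqref{eq_Ssub} thus converges without a rapidity regulator.

\paragraph{The factorization formula}
Since the integral converges, we may restrict all partons to $y<Y$ on every leg and take $Y\to\infty$ at the end. At finite $Y$, each factor in the first line of \eqref{eq_Ssub} exists separately. In $[W_{N,i}]$, the cutoffs around the other legs can be dropped with an exponentially small error, as explained above. On leg $i$, the factors $[W_{N,i}]$ and $[\bW]$ then have the same upper end, namely $W_i$ restricted to $y<Y$. Denoting its end factor by $\mathsf E_i=1+\mathcal O(\as)$, we obtain from \eqref{eq_gluing}
\begin{equation}
[W_{N,i}]\simeq\mathsf E_i\,e^{(Y-\eta_i)\sG_i}\,\sN_i\,,\qquad[\bW]\simeq\prod_i\big(\mathsf E_i\,e^{Y\sG_i}\big)\,\sS\,.
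\end{equation}
The errors are exponentially small in $Y$, and at each order they multiply only polynomials in $Y$. The limit is therefore
\begin{equation}
\label{eq_SsubN}
\sS_{\rm sub}=\prod_i\big(\sN_i^{-1}\,e^{\eta_i\sG_i}\big)\,\sS\,.
\end{equation}
Combining \eqref{eq_JN} and \eqref{eq_SsubN} with \eqref{eq_main}, we arrive at
\begin{equation}
\label{eq_zNfact}
\BD\simeq\Big\langle\prod_i\sJ_{N,i}\ \sS_{\rm sub}\Big\rangle_\qf\,.
\end{equation}
This holds to all orders, whether or not the variable factorizes. The same two equations give the leading-power rapidity evolution
\begin{equation}
\frac{\partial\sJ_{N,i}}{\partial\eta_i}=-\sJ_{N,i}\,\sG_{N,i}\,,\qquad
\frac{\partial\sS_{\rm sub}}{\partial\eta_i}=\sG_{N,i}\,\sS_{\rm sub}\,,\qquad\sG_{N,i}=\sN_i^{-1}\sG_i\sN_i\,.
\end{equation}

\subsection{Factorizing Variables}
\label{sec_factorizing}

\paragraph{Cumulant factorization}
Suppose that, with one open gap per leg, $\qf$ tends to the maximum of functions $\qf_{C_i}(A_i)$ and $\qf_S(S)$. Let $\qf_i(B)$ be the limit of $\qf_S(B)$ when $B$ is boosted along $n_i$. By (A2), we can evaluate a list by opening the gap above its last set first, which gives
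\begin{equation}
\qf_{C_i}(A|B_1|\cdots|B_r)=\max\big\{\qf_{C_i}(A|B_1|\cdots|B_{r-1}),\,\qf_i(B_r)\big\}\,.
\end{equation}
By induction, $\Theta$ is a product with one step function for each set. The evaluation $\langle\cdots\rangle_\qf$ is then multiplicative, and $\sG_i$ can be replaced by a number $\gamma_i$. Equations \eqref{eq_zNfact} and \eqref{eq_JN} turn into
\begin{equation}
\label{eq_cumulant}
\BD\simeq\prod_i\hat{\mathcal J}_{N,i}\ \hat{\mathbf S}_{\rm sub}\,,\qquad
\hat{\mathcal J}_{N,i}(L_N)=e^{-L_N\gamma_i}\,\hat{\mathcal J}_{N,i}(0)\,,\qquad L_N=\eta_i-L_i\,,
\end{equation}
where the hatted objects are the leading-power cumulant functions of ref.~\cite{Haag}. For variables satisfying (A2), the prescription thus preserves cumulant factorization at every order, and the logarithm of the jet function is linear in $L_N$.

\paragraph{Non-Abelian exponentiation}
Suppose that the soft measurement function is a product $\prod_k\Theta_S(k)$ over partons. For empty $A_i$, every measurement function in \eqref{eq_Ssub} is a limit of it by (A2). It is therefore a product too, in which a parton in a list on leg $i$ contributes the limit $\Theta_i(k)$ of $\Theta_S(k)$. The order within the lists is then irrelevant, and the alternating sum on leg $i$ is the $*$-inverse $\exp_*(-f_iw_i)$ of $W_{N,i}$. We write $\bW=\exp_*\mathbf w$. Since the $w_i$ are numbers, and since integration maps $*$-products to ordinary products,
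\begin{equation}
\hat{\mathbf S}_{\rm sub}=\exp\int_{B\neq\emptyset}\Big[\mathbf w(B)\prod_{k\in B}\Theta_S(k)-\sum_if_i(B)\,w_i(B)\prod_{k\in B}\Theta_i(k)\Big]\,.
\end{equation}
Non-Abelian exponentiation is preserved as well. For two back-to-back legs with a common vector $N$, we have $\mathbf w=w_1=w_2$ and $f_1+f_2=1$. If $\Theta_S$ is also boost invariant, then $\hat{\mathbf S}_{\rm sub}=1$. The guiding principle proposed in ref.~\cite{Haag} is therefore met to all orders.

\section{\texorpdfstring{\boldmath The Case of $\ktness$ at Lepton Colliders\unboldmath}{The Case of ktness at Lepton Colliders}}
\label{sec_ktness}

\subsection{Limits of the Clustering Sequence}
\label{sec_clustering}

We consider the distances
\begin{equation}
d_{jk}=M_\rho(E_j,E_k)\sqrt{2(1-\cos\theta_{jk})}\,,\qquad M_0=\min(E_j,E_k)\,,\qquad M_1=\frac{E_jE_k}{E_j+E_k}\,.
\end{equation}
The closest pair is merged until $n+1$ pseudojets remain, and $\qf$ is the smallest distance at that stage. In the $E$-scheme, the four-momenta are added. In the winner-take-all (WTA) scheme~\cite{WTA}, the energies are added and the direction of the more energetic pseudojet is kept. For $\rho=0$ in the $E$-scheme, $\qf^2/Q^2$ is the Durham resolution.

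We now prove (A2) for these four variables at any multiplicity. The sets in the list of leg $i$ have angular scales $t_0\ll t_1\ll\dots\ll t_r\ll1$, and $S$ has scale one. We call these sets \emph{levels} and assign a pseudojet to the most collinear level among its constituents. At scale $t$, energies are of order $\qc/t$ and angles to the axis are of order $t$. We send all ratios of successive scales to zero, in any manner.

Assume that at some step the energies and angles of all pseudojets converge after division by these scales. This is true at the start. Distances within one level converge in units of $\qc$, and distances between the lists of different legs diverge. If $k$ belongs to a more collinear level than $j$, then
\begin{equation}
\label{eq_delta}
d_{jk}=E_j\sqrt{2(1-\cos\theta_j)}\,\big[1-\delta_{jk}+\mathcal O(\tau^2)\big]\,,\qquad
\delta_{jk}=\frac{\theta_k}2\cot\frac{\theta_j}2\,\cos\phi_{jk}+\rho\,\frac{E_j}{E_k}\,.
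\end{equation}
Here the angles refer to the axis of the leg of $k$, and $\tau\ll1$ is the ratio of the two scales. The prefactor does not depend on $k$, and $\delta_{jk}/\tau$ converges.

For generic momenta, the only ties in the limit are those between different partners $k$ of the same $j$ on one leg. They are resolved by \eqref{eq_delta}, because a generic $\delta_{jk}$ from one level dominates those from all more collinear levels. The partner of $j$ is found as follows:
\begin{enumerate}
\item Go to the nearest more collinear level that contains a pseudojet with $\delta_{jk}>0$. If there is none, go to the level of $A_i$.
\item Within that level, choose the pseudojet with the largest $\delta_{jk}$.
\end{enumerate}
The pair that is merged is thus eventually independent of the ratios of scales. If it lies within one level, the rescaled momentum of the result converges. Otherwise, the rescaled energy of $k$ is unchanged in the limit. Its transverse momentum is shifted by $k_{j\perp}$ in the $E$-scheme, and is unchanged in the WTA scheme. This completes the induction.

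The whole sequence of clustering distances therefore has a limit that is independent of the rates, which is (A2). In particular, \eqref{eq_resummed} and \eqref{eq_zNfact} apply to the Durham resolution for every $n$, and the two rules above are an algorithm for evaluating $\Theta$.

In the WTA scheme, each level evolves as if it were alone with the jet axes. A merging removes one pseudojet and raises the energy of another without moving it, so the clustering distances never decrease. The last one is the maximum over the levels, as observed in ref.~\cite{Haag}, and \eqref{eq_cumulant} applies.

\subsection{\texorpdfstring{\boldmath The $E$-Scheme\unboldmath}{The E-Scheme}}

The order within a list first matters for $(k_1|k_2)$. Let $b=|k_{2\perp}|/|k_{1\perp}|$. By \eqref{eq_delta}, the two gluons merge if $b<1$ and $\cos\phi+\rho b>0$, and then $\qf=|k_{1\perp}+k_{2\perp}|$. Otherwise $\qf$ is the larger transverse momentum. From \eqref{eq_NLL}, the second-order term of the exponential contributes $-(aC_iL_i)^2I_\rho$ per leg, where
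\begin{equation}
\label{eq_Irho}
I_\rho=\int_0^1\frac{\rd b}b\int_0^{2\pi}\frac{\rd\phi}{2\pi}\,\theta(\cos\phi+\rho b)\log|1+be^{i\phi}|^2\,.
\end{equation}
Appendix~\ref{app_two} gives $I_0=\pi^2/16$ and $I_1=\Li_2(1/2)$. The first value reproduces the coefficient $\mathcal F_2=-\pi^2/32$ of $(2aC_FL)^2$ in the Durham two-jet rate~\cite{BSZ}. The second reproduces the difference $(\log^22-\pi^2/6)\,C_F^2$ between the $a^2L^2$ terms of the $E$-scheme and WTA dijet cross sections of ref.~\cite{dijet}.

\subsection{The WTA Scheme at NNLL}

For $\rho=1$ in the WTA scheme, all NNLL ingredients can be given explicitly. By \eqref{eq_G2}, $\gamma_i$ depends on the leg only through $W_i$. Its two-loop term is therefore a combination of $C_i^2$, $C_iC_A$ and $C_in_fT_R$, with the same coefficients for quarks and gluons. In terms of the bare coupling $a_0=a(1-a\beta_0/\epsilon+\dots)$ at $\mu=\qc$, and with $c_\epsilon=e^{\epsilon\gamma_E}/\Gamma(1-\epsilon)$,
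\begin{equation}
\label{eq_gammabare}
-\gamma_i=a_0\,\frac{c_\epsilon C_i}\epsilon+a_0^2\,C_i\Big[\frac{\beta_0}{2\epsilon^2}+\frac K{4\epsilon}+c\,C_i-2.64831(2)\,C_A-0.0766(1)\,n_fT_R\Big]+\dots
\end{equation}
We have used \eqref{eq_cumulant} to read off the $C_A$ and $n_f$ terms from the coefficient of $L_N$ in the quark jet function of ref.~\cite{jetfn}. The two decimal numbers are numerical results of that paper. The constant $c$ is calculated directly from \eqref{eq_G2} in Appendix~\ref{app_two}:
\begin{equation}
\label{eq_c}
\begin{aligned}
c&=\int_0^1\frac{\rd x}x\Big[2\log(1+x)\log\frac{(2+x)(1+2x)}x-\frac12\log^2(1+2x)+\Li_2\Big(\frac{-x^2}{1+2x}\Big)\Big]\\
&=3.64758\dots
\end{aligned}
\end{equation}

This provides a test. The one-loop jet functions are~\cite{Haag}
\begin{equation}
\label{eq_J1}
\begin{aligned}
\hat{\mathcal J}^{(1)}_{N,q}&=c_\epsilon C_F\Big[\frac1{2\epsilon^2}+\frac{L_N}\epsilon+\frac3{4\epsilon}+\frac14\Big],\\
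\hat{\mathcal J}^{(1)}_{N,g}&=c_\epsilon\Big[\frac{C_A}{2\epsilon^2}+\frac{C_AL_N+\beta_0}\epsilon+\frac{n_fT_R}6+\mathcal O(\epsilon)\Big].
\end{aligned}
\end{equation}
Equation \eqref{eq_cumulant} then predicts that the finite coefficients of $C_F^2L_N^2$ and $C_F^2L_N$ in the two-loop quark jet function are
\begin{equation}
-\frac{\pi^2}{12}=-0.822467\qquad\text{and}\qquad c-\frac{\pi^2}8-\frac{\zeta_3}3=2.01320\,.
\end{equation}
The integration of the triple-collinear kernels in ref.~\cite{jetfn} gives $-0.8224671(5)$ and $2.01322(9)$. In the same way, \eqref{eq_cumulant} and \eqref{eq_gammabare} with $C_i=C_A$ determine the $L_N$ dependence of the two-loop gluon jet function from the one-loop one.

The poles of \eqref{eq_gammabare} cancel against \eqref{eq_poles}, and coupling renormalization adds $-C_i\beta_0\pi^2/12$ to the finite part of $\gamma_i$. We obtain $\gamma_i+\Pi_i=a^2\gamma_i^{(2)}+\mathcal O(a^3)$ at $\epsilon=0$, with
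\begin{equation}
\gamma_i^{(2)}=C_i\big[-3.64758\,C_i+1.89438(2)\,C_A+0.3508(1)\,n_fT_R\big]\,.
\end{equation}
Setting $\eta_i=0$, the NNLL cross section for $e^+e^-\to n$ jets is
\begin{equation}
\label{eq_NNLL}
\sigma_{\rm NNLL}=\int\rd\Pi_B\,\mathcal F\,\exp\Big(a^2\sum_i\gamma_i^{(2)}L_i\Big)\Tr\Big\{\bH(\qc)\Big[1+a\Big(\sum_ij_i+\mathbf S_1\Big)\Big]\Big\}\,,
\end{equation}
where $\bH(\qc)$ is the one-loop hard function evolved with the three-loop cusp and two-loop non-cusp anomalous dimensions~\cite{BN2}. The finite parts of \eqref{eq_J1} at $L_N=0$ are
\begin{equation}
j_q=C_F\Big(\frac14-\frac{\pi^2}{24}\Big)\,,\qquad j_g=\frac{n_fT_R}6-\frac{\pi^2}{24}\,C_A\,.
\end{equation}
The color operator $\mathbf S_1$ is given in \eqref{eq_soft1} in terms of a finite angular integral.

\section{Conclusion and Outlook}

We have shown that the rapidity logarithms of an exclusive $n$-jet cross section exponentiate even if the resolution variable does not factorize. It is enough that the variable has a well-defined limit on rapidity-ordered configurations, which we proved for the Durham resolution and its relatives. The exponent is the universal kernel \eqref{eq_G}. It reduces to the ordinary rapidity anomalous dimension when the measurement is a product.

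The same construction gives the $z_N$-prescription and its soft subtracted function to all orders, and shows that they preserve cumulant factorization and non-Abelian exponentiation. For WTA $\ktness$, it leads to the NNLL formula \eqref{eq_NNLL} for any number of quark and gluon jets.

These results rest on the factorization of squared amplitudes (A1) and on the uniformity of its remainders (A3), which we have not derived from QCD. The bound on the power corrections in Section~\ref{sec_gaps} is not meant to be sharp. For the $E$-scheme, we have reduced the resummation to convergent integrals, but have not evaluated them beyond \eqref{eq_Irho}. A Monte Carlo implementation of \eqref{eq_resummed} would give the Durham multijet rates at NNLL, and the two-jet rate at N$^3$LL. An all-order extension to hadron collisions would require a generalization of \eqref{eq_cluster} that includes Glauber exchange.

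\appendix

\section{The One-Loop Soft Subtracted Function}

Let $\theta_i$ be the angle between a soft gluon and leg $i$. We define $\xi_i=1-\cos\theta_i$, $v_{ij}=n_i\cdot n_j/2$ and
\begin{equation}
\mathbf e=-\sum_{i\neq j}\bT_i\cdot\bT_j\,\frac{2v_{ij}}{\xi_i\xi_j}\,,\qquad R=\min_i\sqrt{2\xi_i}\,,
\end{equation}
where the sum is over ordered pairs. A gluon with energy $E$ has $\qf_S=ER$ and $\qf_i=E\sin\theta_i$. For $\eta_i=0$, the tree-level kernels are $\bW=g_S^2\,\mathbf e/E^2$ and $W_{N,i}=2g_S^2C_i/(E^2\xi_i)$. After the energy integral, the coefficient of $a$ in $\hat{\mathbf S}_{\rm sub}$ is
\begin{equation}
\label{eq_softbare}
-\frac{c_\epsilon}{4\epsilon}\int\frac{\rd\Omega_{d-1}}{\Omega_{d-2}}\Big[\mathbf e\,R^{2\epsilon}-\sum_i\frac{2C_i}{\xi_i}\sin^{2\epsilon}\theta_i\Big]\,,
\end{equation}
with $\Omega_{d-2}=2\pi^{1-\epsilon}/\Gamma(1-\epsilon)$. The bracket is integrable and can be expanded in $\epsilon$. By color conservation, its leading term is a sum of the standard integrals~\cite{vanNeerven}
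\begin{equation}
\begin{aligned}
\int\frac{\rd\Omega_{d-1}}{\Omega_{d-2}}\Big[\frac{2v}{\xi_i\xi_j}-\frac1{\xi_i}-\frac1{\xi_j}\Big]
&=-\frac{2^{1-2\epsilon}}\epsilon\,\frac{\Gamma^2(1-\epsilon)}{\Gamma(1-2\epsilon)}\big[v\,{}_2F_1(1,1;1-\epsilon;1-v)-1\big]\\
&=2\log v-\epsilon\big[\log^2v+4\log2\log v+2\Li_2(1-v)\big]+\dots,
\end{aligned}
\end{equation}
where $v=v_{ij}$. The pole of \eqref{eq_softbare} is thus $\sum_{i\neq j}\bT_i\cdot\bT_j\log v_{ij}/(2\epsilon)$, which cancels the angle-dependent pole from $\bZ_0$. The finite part is
\begin{equation}
\label{eq_soft1}
\begin{aligned}
\mathbf S_1={}&-\sum_{i\neq j}\bT_i\cdot\bT_j\Big[\frac14\log^2v_{ij}+\log2\log v_{ij}+\frac12\Li_2(1-v_{ij})\Big]\\
&-\int\frac{\rd\Omega}{4\pi}\Big[\mathbf e\log R-\sum_i\frac{2C_i}{\xi_i}\log\sin\theta_i\Big]\,.
\end{aligned}
\end{equation}
For a back-to-back quark pair, the first line vanishes. The substitution $u=\tan^2(\theta/2)$ turns the second into $-C_F\int_0^1\rd u\,\log(1+u)/u=-C_F\pi^2/12$, in agreement with ref.~\cite{dijet}.

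\section{Two-Gluon Integrals}
\label{app_two}

\paragraph{\boldmath The integrals $I_\rho$\unboldmath}
For $\rho=0$, we insert $\log|1+be^{i\phi}|^2=-2\sum_{l\geq1}(-b)^l\cos(l\phi)/l$ in \eqref{eq_Irho} and find
\begin{equation}
I_0=\frac2\pi\sum_{l\geq0}\frac{(-1)^l}{(2l+1)^3}=\frac{\pi^2}{16}\,.
\end{equation}
For $\rho=1$, we use that the logarithm averages to zero over $\phi$, and pass to the complementary region. In the variables $x+iy=-e^{-i\phi}/b$, this region is the half plane $x>1$, so
\begin{equation}
I_1=\int_1^\infty\rd x\int_{-\infty}^\infty\frac{\rd y}{2\pi(x^2+y^2)}\log\frac{x^2+y^2}{(x-1)^2+y^2}
=\int_1^\infty\frac{\rd x}x\log\frac{2x}{2x-1}=\Li_2\Big(\frac12\Big)\,.
\end{equation}

\paragraph{\boldmath The constant $c$\unboldmath}
The $C_i^2$ part of $W(k_1,k_2)$ is $W(k_1)W(k_2)$. In the WTA scheme, the integrand of \eqref{eq_G2} is symmetric in the two gluons, so we may order them by energy, $x=E_2/E_1<1$. We represent their small angles to the axis by complex numbers with ratio $u=\theta_2/\theta_1$. In units of $|k_{1\perp}|$, we have $|k_{2\perp}|=x|u|$ and $d_{12}=x|1-u|/(1+x)$. If $d_{12}$ is the smallest distance, then $\qf=1+x$. Otherwise $\qf=\max(1,x|u|)$. Integrating over the overall scale gives
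\begin{equation}
c=4\int_0^1\frac{\rd x}x\int\frac{\rd^2u}{2\pi|u|^2}\,\theta\Big(\min(1,x|u|)-\frac{x|1-u|}{1+x}\Big)\log\frac{1+x}{\max(1,x|u|)}\,.
\end{equation}

A circle of radius $r$, centered at a distance $h<r$ from the origin, has the polar equation
\begin{equation}
|v|=\sqrt{r^2-h^2}\;e^{t}\,,\qquad\sinh t=\frac{h\cos\phi}{\sqrt{r^2-h^2}}\,.
\end{equation}
The azimuthal average of $t$ vanishes. That of $t^2$ is $-\frac12\Li_2\big(-h^2/(r^2-h^2)\big)$, as follows term by term from the Taylor series of $\mathrm{arsinh}^2$.

For $x|u|<1$ we set $v=1/u$. The region becomes the disc $|v-1|<1+x$ with the disc $|v|<x$ removed, and the $u$ integral is
\begin{equation}
\frac12\log(1+x)\log\frac{2+x}x\,.
\end{equation}
For $x|u|>1$ we set $v=xu$. The region becomes the disc $|v-x|<1+x$ with the unit disc removed, and the $u$ integral is
\begin{equation}
\frac12\log(1+x)\log(1+2x)-\frac18\log^2(1+2x)+\frac14\Li_2\Big(\frac{-x^2}{1+2x}\Big)\,.
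\end{equation}
Their sum gives \eqref{eq_c}. To evaluate it, we integrate the dilogarithm by parts and write each product of two logarithms as a combination of squares. This leads to
\begin{equation}
c=-\frac54\,\zeta_3+\mathrm{P}\!\!\int_1^3\frac{\log^2s}{s-2}\,\rd s-\int_1^2\frac{\log^2s}{s-\frac12}\,\rd s+\int_0^{1/2}\frac{2\log^2s}{1-s^2}\,\rd s\,,
\end{equation}
where P denotes the principal value. The three integrals have geometrically convergent series expansions, and the four terms are $-1.50257$, $1.33316$, $-0.15925$ and $3.97624$.

\begin{thebibliography}{99}

\bibitem{Durham} S.~Catani, Yu.L.~Dokshitzer, M.~Olsson, G.~Turnock and B.R.~Webber, Phys. Lett. B 269 (1991) 432.
\bibitem{ktness} L.~Buonocore, M.~Grazzini, J.~Haag, L.~Rottoli and C.~Savoini, arXiv:2201.11519.
\bibitem{CSS} J.C.~Collins, D.E.~Soper and G.~Sterman, Nucl. Phys. B 250 (1985) 199.
\bibitem{BN} T.~Becher and M.~Neubert, arXiv:1007.4005.
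\bibitem{RRG} J.-Y.~Chiu, A.~Jain, D.~Neill and I.Z.~Rothstein, arXiv:1202.0814.
\bibitem{veto} S.~Abreu, J.R.~Gaunt, P.F.~Monni, L.~Rottoli and R.~Szafron, \emph{Three-loop rapidity anomalous dimension for jet-veto cross sections}, arXiv:2610.03472.
\bibitem{BSZ} A.~Banfi, G.P.~Salam and G.~Zanderighi, \emph{Semi-numerical resummation of event shapes}, hep-ph/0112156.
\bibitem{CAESAR} A.~Banfi, G.P.~Salam and G.~Zanderighi, hep-ph/0407286.
\bibitem{ARES} A.~Banfi, H.~McAslan, P.F.~Monni and G.~Zanderighi, Phys. Rev. Lett. 117 (2016) 172001, arXiv:1607.03111.
\bibitem{multijet} N.~Baberuxki, C.T.~Preuss, D.~Reichelt and S.~Schumann, JHEP 04 (2020) 112, arXiv:1912.09396.
\bibitem{Arpino} L.~Arpino, A.~Banfi and B.K.~El-Menoufi, arXiv:1912.09341.
\bibitem{LTS} M.~van Beekveld, L.~Buonocore, S.~Ferrario Ravasio, P.F.~Monni, A.~Soto-Ontoso and G.~Soyez, \emph{A new suite of Lund-tree observables to resolve jets}, arXiv:2511.16723.
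\bibitem{BauerMonni} C.W.~Bauer and P.F.~Monni, arXiv:1906.11258.
\bibitem{Haag} J.~Haag, \emph{Dissecting Exclusive Multijet Cross Sections}, arXiv:2509.06612.
\bibitem{CD} S.~Catani and P.K.~Dhani, \emph{Collinear functions for QCD resummations}, arXiv:2208.05840.
\bibitem{jetfn} L.~Buonocore, M.~Grazzini, F.~Guadagni, J.~Haag and L.~Rottoli, \emph{The Quark Jet Function for $k_T$-like Variables in NNLO QCD}, arXiv:2508.19226.
\bibitem{dijet} L.~Buonocore, M.~Grazzini, F.~Guadagni, J.~Haag, S.~Kallweit and L.~Rottoli, \emph{Jet Production at NNLO: Exploring a New Scheme}, arXiv:2512.03954.
\bibitem{Gatheral} J.G.M.~Gatheral, Phys. Lett. B 133 (1983) 90.
\bibitem{FT} J.~Frenkel and J.C.~Taylor, Nucl. Phys. B 246 (1984) 231.
\bibitem{BEM} A.~Banfi, B.K.~El-Menoufi and P.F.~Monni, arXiv:1807.11487.
\bibitem{MS} A.V.~Manohar and I.W.~Stewart, hep-ph/0605001.
\bibitem{LS} C.~Lee and G.~Sterman, hep-ph/0611061.
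\bibitem{Collins} J.~Collins, \emph{Foundations of Perturbative QCD}, Cambridge University Press (2011).
\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, Wiley (1971).
\bibitem{CG} S.~Catani and M.~Grazzini, hep-ph/9908523.
\bibitem{FS} I.~Feige and M.D.~Schwartz, arXiv:1403.6472.
\bibitem{BN2} T.~Becher and M.~Neubert, arXiv:0903.1126.
\bibitem{GM} E.~Gardi and L.~Magnea, arXiv:0901.1091.
\bibitem{CFR} S.~Catani, D.~de Florian and G.~Rodrigo, arXiv:1112.4405.
\bibitem{BHNS} T.~Becher, P.~Hager, M.~Neubert and D.~Schwienbacher, \emph{Factorization Beyond Coherence}, arXiv:2603.12383.
\bibitem{WTA} D.~Bertolini, T.~Chan and J.~Thaler, JHEP 04 (2014) 013, arXiv:1310.7584.
\bibitem{vanNeerven} W.L.~van Neerven, Nucl. Phys. B 268 (1986) 453.

\end{thebibliography}

\end{document}
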